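\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\loo}{\mathrm{loo}}
\newcommand{\gcv}{\mathrm{gcv}}
\newcommand{\Om}{O_{\mathrm{mom}}}
\newcommand{\asto}{\xrightarrow{\mathrm{a.s.}}}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Leave-One-Out Consistency for\\Early-Stopped Gradient Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Patil, Wu, and Tibshirani that leave-one-out cross-validation (LOOCV) estimates the risk of gradient descent (GD) in high-dimensional least squares regression, almost surely and uniformly along the path. We compare LOOCV with a holdout estimate based on $\sqrt n$ samples. Deleting that many samples moves a GD iterate by order $n^{-1/4}$, and the holdout estimate has sampling error of the same order. Both bounds hold in every $L^q$, so a union bound completes the proof. The argument treats squared error and general error functions together, and needs only sub-Gaussian data. We also give brief proofs of the two companion results: conditional coverage of LOOCV prediction intervals, and inconsistency of generalized cross-validation (GCV).
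\end{abstract}

\section{Introduction}

Cross-validation is a natural way to decide when an iterative fitting procedure should stop. To justify the resulting choice, the risk estimate must be accurate at all candidate stopping times at once. This is delicate when the number of features $p$ is comparable to the sample size $n$, since the iterates then do not settle near any fixed vector.

For gradient descent (GD) on the least squares loss, \citet{pwt} showed that leave-one-out cross-validation (LOOCV) has this accuracy, and that generalized cross-validation (GCV) does not. Their proof for LOOCV differentiates all $n$ leave-one-out paths with respect to the data and bounds the resulting Jacobians on a convex set of likely data sets. It then projects onto that set, applies transportation inequalities to LOOCV and to the risk, and controls the bias and the effect of the projection. These steps are repeated for general error functions. An ordinary holdout estimate, by contrast, is easy to analyze, because it is an average of conditionally independent terms. We therefore ask:

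\begin{center}
\emph{Can the consistency of LOOCV along the GD path be reduced to that of a holdout estimate?}
\end{center}

It can. LOOCV is an average of its own averages over blocks of $m$ samples. Within a block, replace each leave-one-out fit by the single fit that omits the whole block. The replacement costs order $\sqrt{m/n}$, and it produces a holdout estimate with sampling error of order $1/\sqrt m$. We take $m\approx\sqrt n$.

\subsection{Summary of main results}

\begin{enumerate}
\item \textbf{LOOCV consistency.} At each iterate, the error of LOOCV is $O(n^{-1/4})$ in every $L^q$. Almost sure uniform consistency follows, for squared risk and for general risk functionals (Theorem~\ref{thm:loo}). This contains Theorems 2 and 3 of \citet{pwt}, under weaker assumptions (Proposition~\ref{prop:contains}). The proof is our main contribution. It consists of two short lemmas and one decomposition, in Sections~\ref{sec:lemmas} and~\ref{sec:mainproof}.

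\item \textbf{Coverage.} The same moment bound gives the training-conditional coverage of intervals built from LOOCV residuals (Theorem~\ref{thm:cov}).

\item \textbf{GCV inconsistency.} For completeness we also prove the negative result on GCV (Theorem~\ref{thm:gcv}). Here we follow the original strategy and shorten the calculation.
\end{enumerate}

\subsection{Related work}

The theorems proved here are due to \citet{pwt}, whose concentration approach builds on \citet{av}. The closest later result we know is that of \citet{lgh}, who prove uniform consistency of LOOCV at rate $n^{-1/2}$ over polynomial spectral filters, including GD paths. Their rate is better than ours, but their result is formulated for squared error in a linear model. Risk estimators for iterative algorithms that avoid refitting are studied by \citet{bt}, \citet{hx}, and \citet{tb}.

The analysis of LOOCV through stability goes back to \citet{rw} and \citet{dw}. See \citet{be} for uniform stability, \citet{cg} and \citet{as} for $L^q$ stability, and \citet{lei} for a survey. Controlling the stability of gradient methods by a recursion is standard \citep{hrs}. Such recursions for the deletion of one sample appear in the bias analysis of \citet{pwt} and in \citet{tb}.

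Our use of blocks also has precedents. \citet{bkl} bound the moments of a cross-validation error by those of a holdout error using convexity. \citet{fv} obtain tail bounds for uniformly stable algorithms by recursively passing to blocks. \citet{bkz} simplify that argument using dyadic partitions and the Marcinkiewicz--Zygmund inequality; see \citet{yl} for $L^q$-stable algorithms and \citet{nn} for a sharper bound. \citet{lb} use stability under the removal of many samples to prove conditional coverage. Our proof can be read as a one-scale version of the argument of \citet{bkz}, with refitting in place of conditional expectation. One scale is enough here, and we use none of these results as a black box.

\section{Preliminaries}

\subsection{Early-stopped gradient descent}

Let $(x_i,y_i)\in\R^{p+1}\times\R$, $i=0,1,\dots,n$, be i.i.d. The pair with index $0$ is a test point. The others form the feature matrix $X$ and response vector $y$. The distribution, the dimension, and the step sizes may change with $n$.

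For $S\subseteq[n]=\{1,\dots,n\}$, let $X_{-S},y_{-S}$ be the training data with the rows in $S$ removed. Given step sizes $\delta_0,\dots,\delta_{K-1}\ge0$ and a fixed starting point $\hb_{0,-S}=\hb_0$, define
\begin{equation}\label{eq:gd}
\hb_{k+1,-S}=\hb_{k,-S}+\frac{\delta_k}{n}X_{-S}^\top\big(y_{-S}-X_{-S}\hb_{k,-S}\big).
\end{equation}
We write $\hb_k$ when $S=\emptyset$ and $\hb_{k,-i}$ when $S=\{i\}$. As in the proofs of \citet{pwt}, the factor $1/n$ is kept after deletion. Section~\ref{sec:variants} covers the factor $1/(n-1)$ as well.

\subsection{LOOCV and GCV}

For an error function $\psi\colon\R^2\to\R$ and a fixed vector $b$, let $\Psi(b)=\E\,\psi(y_0,x_0^\top b)$. The risk of the $k$-th iterate and its LOOCV estimate are
\[
\Psi(\hb_k)=\E\big[\psi(y_0,x_0^\top\hb_k)\mid X,y\big],
\qquad
\hat\Psi^{\loo}(\hb_k)=\frac1n\sum_{i=1}^n\psi(y_i,x_i^\top\hb_{k,-i}).
\]
For squared error, $\psi(y,u)=(y-u)^2$, we write $R$ in place of $\Psi$. When $\hb_0=0$, we have $X\hb_k=H_ky$ for a matrix $H_k$ depending on the data only through $X$, and
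\[
\hat R^{\gcv}(\hb_k)=\frac{\|y-X\hb_k\|^2/n}{(1-\tr[H_k]/n)^2}.
\]
Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix.

\section{LOOCV consistency}

\subsection{Squared risk and general risk functionals}

The constants in the following assumptions do not depend on $n$.

\begin{assumption}[Data distribution]\label{asm:data}
$\E\exp(y_i^2/\kappa^2)\le2$, and $\E\exp((x_i^\top v)^2/\kappa^2)\le2$ for all unit vectors $v$.
\end{assumption}

\begin{assumption}[Dimension and path]\label{asm:path}
$p\le\zeta_U n$, $\ \sum_{k<K}\delta_k\le\Delta$, and $\|\hb_0\|\le B_0$.
\end{assumption}

\begin{assumption}[Error function]\label{asm:loss}
$|\psi(a)-\psi(a')|\le L(1+\|a\|+\|a'\|)\|a-a'\|$ for all $a,a'\in\R^2$.
\end{assumption}

Squared error satisfies Assumption~\ref{asm:loss}. We need neither independent coordinates nor a model relating $y_i$ to $x_i$.

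\begin{theorem}[Uniform consistency of LOOCV]\label{thm:loo}
Suppose Assumptions~\ref{asm:data}--\ref{asm:loss} hold. For each $q\ge2$ there are $C$ and $n_0$, depending only on $q,\kappa,\zeta_U,\Delta,B_0,L$, such that for all $n\ge n_0$ and $k\in[K]$,
\begin{equation}\label{eq:moment}
\big\|\hat\Psi^{\loo}(\hb_k)-\Psi(\hb_k)\big\|_{L^q}\le Cn^{-1/4}.
\end{equation}
Consequently, if $K=O(n)$ and $k_*$ minimizes $\hat\Psi^{\loo}(\hb_k)$ over $k\in[K]$, then
\begin{equation}\label{eq:as}
\max_{k\in[K]}\big|\hat\Psi^{\loo}(\hb_k)-\Psi(\hb_k)\big|\asto0
\qquad\text{and}\qquad
\Psi(\hb_{k_*})-\min_{k\in[K]}\Psi(\hb_k)\asto0.
\end{equation}
\end{theorem}

We now compare this with the original statement. A law $\mu$ satisfies the $T_2$-inequality with constant $\sigma$ if $W_2(\mu,\nu)^2\le2\sigma^2D_{\mathrm{KL}}(\nu\|\mu)$ for all $\nu$. \citet{pwt} assume Assumption~\ref{asm:path}, a lower bound on $p/n$, $K=o(n(\log n)^{-3/2})$, and the following.
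\begin{itemize}
\item[(i)] $x_i^\top=((\Sigma^{1/2}z_i)^\top,1)$ with $\|\Sigma\|\le\sigma_\Sigma$. The entries of $z_i$ are i.i.d.\ with mean $0$ and variance $1$, and satisfy the $T_2$-inequality with constant $\sigma_z$.
\item[(ii)] $y_i=f(x_i)+\varepsilon_i$, or more generally $y_i=f(x_i,\varepsilon_i)$, with $f$ being $1$-Lipschitz. The noise is centered, independent of $x_i$, and satisfies the $T_2$-inequality with constant $\sigma_\varepsilon$. Also $\E y_i^2\le m_2$, and the fourth and eighth moments of $y_i$ are bounded.
\item[(iii)] $\psi$ is differentiable, with $\|\nabla\psi(a)\|\le C_\psi\|a\|+\bar C_\psi$.
\end{itemize}

\begin{proposition}[The original assumptions suffice]\label{prop:contains}
Conditions \textup{(i)--(iii)} imply Assumptions~\ref{asm:data} and~\ref{asm:loss}.
\end{proposition}

Thus Theorem~\ref{thm:loo} gives both original LOOCV theorems over their whole stated range of $K$. We note that the concentration bound in the February 2024 version of \citet{pwt} is of order $K(\log n)^{3/2}/\sqrt n$, which vanishes only on the smaller range $K=o(\sqrt n(\log n)^{-3/2})$.

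\subsection{Prediction intervals}

Let $\hat F_k$ be the empirical distribution function of the residuals $y_i-x_i^\top\hb_{k,-i}$, $i\in[n]$. Let $\hat\alpha_k(\tau)$ be a $\tau$-quantile, that is, a real number $\alpha$ with $\hat F_k(\alpha-)\le\tau\le\hat F_k(\alpha)$.

\begin{theorem}[Conditional coverage]\label{thm:cov}
Suppose Assumptions~\ref{asm:data} and~\ref{asm:path} hold and $K=O(n)$. Suppose also that $y_i=f(x_i)+\varepsilon_i$, where $\varepsilon_i$ is independent of $x_i$ and has a density bounded by a constant $\rho$. Then, for $0\le\tau_1\le\tau_2\le1$,
\[
\max_{k\in[K]}\Big|\P\big(y_0-x_0^\top\hb_k\in[\hat\alpha_k(\tau_1),\hat\alpha_k(\tau_2)]\,\big|\,X,y\big)-(\tau_2-\tau_1)\Big|\asto0.
\]
\end{theorem}

\section{GCV inconsistency}

For the negative result there is no intercept, $\hb_0=0$, and all step sizes equal $\delta$.

\begin{assumption}[Isotropic linear model]\label{asm:gauss}
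$x_i\sim\mathcal N(0,I_p)$ and $y_i=x_i^\top\beta_*+\varepsilon_i$, where $\varepsilon_i\sim\mathcal N(0,\sigma^2)$ is independent of $x_i$. Moreover $\|\beta_*\|^2\to r^2<\infty$ and $r^2+\sigma^2>0$.
\end{assumption}

\begin{theorem}[Inconsistency of GCV]\label{thm:gcv}
Suppose Assumption~\ref{asm:gauss} holds, $p/n\to\zeta\in(0,\infty)$, $\delta\to0$, and $k\delta\to T>0$. Then $\hat R^{\gcv}(\hb_k)-R(\hb_k)$ converges in probability to a constant, which is nonzero for all but countably many $T$.
\end{theorem}

\section{Discussion}\label{sec:discussion}

The classical second-moment analysis of LOOCV would give a mean squared error of order $1/n$ here. This is not summable in $n$, so it does not yield almost sure convergence. The holdout comparison gives a slower rate, but it gives that rate in every $L^q$. A single high moment then provides both almost sure convergence and uniformity in $k$. We do not claim that $n^{-1/4}$ is sharp.

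The proof uses only two properties of GD: the iterates have bounded moments, and deleting $m$ samples moves them by order $\sqrt{m/n}$. The number of steps enters only through the union bound. In fact, \eqref{eq:as} holds with no restriction on $K$, as we show in Section~\ref{sec:variants}.

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theequation}{E.\arabic{equation}}
\renewcommand{\theHsection}{S.\arabic{section}}
\renewcommand{\theHequation}{E.\arabic{equation}}

\begin{center}{\Large\bfseries Supplement}\end{center}

\section*{Organization}

Sections~\ref{sec:lemmas} and~\ref{sec:mainproof} contain the entire proof of Theorem~\ref{thm:loo}. Section~\ref{sec:contains} checks the original assumptions. Sections~\ref{sec:cov} and~\ref{sec:gcv} prove the companion results, and Section~\ref{sec:variants} gives two extensions.

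\section*{Notation}

For a random variable $Z$ and a deterministic $a\ge0$, we write $Z=\Om(a)$ if, for every $q\ge1$, we have $\|Z\|_{L^q}\le C_qa$ for all $n\ge n_q$. Here $C_q$ and $n_q$ depend only on $q$ and the constants in Assumptions~\ref{asm:data}--\ref{asm:loss}. In particular, they do not depend on the iteration or on the samples removed. The Cauchy--Schwarz, Minkowski, and Jensen inequalities give the rules
\[
\Om(a)\,\Om(a')=\Om(aa'),\qquad
\sum_jc_j\,\Om(a)=\Om\Big(a\sum_jc_j\Big),\qquad
|\Om(a)|^{1/2}=\Om(a^{1/2}),
\]
for deterministic $c_j\ge0$. They also show that conditional expectation preserves $\Om(a)$. None of these rules needs independence. We set $\hS=X^\top X/n$ and $\Lambda=\|\hS\|$.

\section{Supporting lemmas for the proof of Theorem~\ref{thm:loo}}\label{sec:lemmas}

The first lemma collects standard consequences of Assumption~\ref{asm:data}.

\begin{lemma}[Moment bounds]\label{lem:mom}
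\leavevmode
\begin{itemize}
\item[\textup{(a)}] $y_i=\Om(1)$. If $v$ is independent of $x_i$ and $\|v\|=\Om(a)$, then $x_i^\top v=\Om(a)$.
\item[\textup{(b)}] For each fixed $\lambda>0$, $e^{\lambda\Lambda}=\Om(1)$. In particular, $\Lambda=\Om(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|t|^q\le C_q^qe^{t^2/\kappa^2}/2$ for a suitable $C_q$, we have $\E|y_i|^q\le C_q^q$ and $\E[|x_i^\top v|^q\mid v]\le C_q^q\|v\|^q$. This gives (a).

For (b), take a $1/2$-net $N$ of the unit sphere with $|N|\le5^{p+1}$, so that $\|X\|\le2\max_{v\in N}\|Xv\|$ \citep[Corollary 4.2.13 and Lemma 4.4.1]{ver}. By independence of the rows,
\[
\E\,e^{n\Lambda/(4\kappa^2)}\le\sum_{v\in N}\prod_{i=1}^n\E\,e^{(x_i^\top v)^2/\kappa^2}\le5^{p+1}2^n\le(2\cdot5^{\zeta_U+1})^n.
\]
For $n\ge4\kappa^2\lambda q$, Jensen's inequality then gives $\E\,e^{q\lambda\Lambda}\le(2\cdot5^{\zeta_U+1})^{4\kappa^2\lambda q}$.
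\end{proof}

\begin{lemma}[Deleting a block]\label{lem:stab}
For all $S\subseteq B\subseteq[n]$ and $0\le k\le K$,
\[
\|\hb_{k,-S}\|=\Om(1)
\qquad\text{and}\qquad
\|\hb_{k,-S}-\hb_{k,-B}\|=\Om\big(\sqrt{|B|/n}\big).
\]
\end{lemma}

\begin{proof}
Let $A=X_{-S}^\top X_{-S}/n$. Since $\|I-\delta_jA\|\le1+\delta_j\Lambda\le e^{\delta_j\Lambda}$, unrolling shows that
\begin{equation}\label{eq:unroll}
u_{j+1}=(I-\delta_jA)u_j+\delta_jg_j\ \text{ for all }j
\quad\Longrightarrow\quad
\|u_k\|\le e^{\Delta\Lambda}\Big(\|u_0\|+\sum_{j<k}\delta_j\|g_j\|\Big).
\end{equation}
By \eqref{eq:gd}, the sequence $u_j=\hb_{j,-S}$ has this form with $g_j=X_{-S}^\top y_{-S}/n$. Here $\|g_j\|^2\le\Lambda\cdot\frac1n\sum_iy_i^2=\Om(1)$, so the first claim follows from \eqref{eq:unroll} and Lemma~\ref{lem:mom}(b).

Subtracting the recursions for $S$ and $B$, the sequence $u_j=\hb_{j,-S}-\hb_{j,-B}$ has the same form, with $u_0=0$ and
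\[
g_j=\frac1n\sum_{i\in B\setminus S}x_i\big(y_i-x_i^\top\hb_{j,-B}\big),
\qquad
\|g_j\|^2\le\Lambda\cdot\frac1n\sum_{i\in B}\big(y_i-x_i^\top\hb_{j,-B}\big)^2.
\]
For $i\in B$, the fit $\hb_{j,-B}$ is independent of $x_i$. Each residual is therefore $\Om(1)$, by the first claim and Lemma~\ref{lem:mom}(a). Thus $\|g_j\|=\Om(\sqrt{|B|/n})$, and \eqref{eq:unroll} gives the second claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:loo}}\label{sec:mainproof}

Subtracting a constant, assume $\psi(0,0)=0$, and write $\ell_i(b)=\psi(y_i,x_i^\top b)$. Suppose a pair $(b,b')$ is independent of $(x_i,y_i)$, both vectors have norm $\Om(1)$, and $\|b-b'\|=\Om(a)$. Then Assumption~\ref{asm:loss} and Lemma~\ref{lem:mom}(a) give
\begin{equation}\label{eq:fresh}
\ell_i(b)=\Om(1)\qquad\text{and}\qquad\ell_i(b)-\ell_i(b')=\Om(a).
\end{equation}

\paragraph{Step 1: Reduction to one block.}
Fix $k$ and drop it from the notation. Let $m=\lceil\sqrt n\rceil$. The error $\hat\Psi^{\loo}(\hb)-\Psi(\hb)$ is the average, over all $B\subseteq[n]$ of size $m$, of
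\[
D_B=\frac1m\sum_{i\in B}\ell_i(\hb_{-i})-\Psi(\hb).
\]
To prove \eqref{eq:moment}, it thus suffices to show $D_B=\Om(n^{-1/4})$.

\paragraph{Step 2: Comparison with the holdout estimate.}
Insert the fit that omits all of $B$:
\[
D_B=\frac1m\sum_{i\in B}\big[\ell_i(\hb_{-i})-\ell_i(\hb_{-B})\big]
+\frac1m\sum_{i\in B}\big[\ell_i(\hb_{-B})-\Psi(\hb_{-B})\big]
+\E\big[\ell_0(\hb_{-B})-\ell_0(\hb)\mid X,y\big].
\]
In the first and third terms, both fits are computed without the sample at which they are evaluated. By Lemma~\ref{lem:stab} and \eqref{eq:fresh}, these terms are $\Om(\sqrt{m/n})$.

The summands $\xi_i$ of the second term are $\Om(1)$ by \eqref{eq:fresh}. Given the samples outside $B$, they are independent and centered. For such variables and $q\ge2$, the Marcinkiewicz--Zygmund inequality \citep[Section 10.3]{ct} states that $\E|\sum_i\xi_i|^q\le c_q\,\E(\sum_i\xi_i^2)^{q/2}$, with $c_q$ depending only on $q$. Applying it conditionally and then taking expectations, the second term is $\Om(1/\sqrt m)$. Hence
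\[
D_B=\Om\big(\sqrt{m/n}+1/\sqrt m\big)=\Om(n^{-1/4}).
\]

\paragraph{Step 3: Union bound.}
By \eqref{eq:moment} with $q=12$ and Markov's inequality, for $t>0$ and $n\ge n_0$,
\[
\P\Big(\max_{k\in[K]}\big|\hat\Psi^{\loo}(\hb_k)-\Psi(\hb_k)\big|>t\Big)\le K\,(C/t)^{12}\,n^{-3}.
\]
This is summable when $K=O(n)$, so the Borel--Cantelli lemma gives the first limit in \eqref{eq:as}. The excess risk of $\hb_{k_*}$ is nonnegative and at most twice the maximum above, which gives the second. \qed

\section{Proof of Proposition~\ref{prop:contains}}\label{sec:contains}

Condition (iii) gives Assumption~\ref{asm:loss} by the mean value theorem. For Assumption~\ref{asm:data}, we use the following standard fact \citep{tal,bg}. If $w$ has independent coordinates, each satisfying the $T_2$-inequality with constant $\sigma$, and $\phi$ is $\ell$-Lipschitz, then
\[
\P\big(|\phi(w)-\E\phi(w)|\ge t\big)\le2e^{-t^2/(2\sigma^2\ell^2)}\quad\text{for all }t\ge0.
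\]
Take $w=(z_i,\varepsilon_i)$ and $\sigma=\max(\sigma_z,\sigma_\varepsilon)$. For a unit vector $v$, both $x_i^\top v$ and $y_i$ are $\sqrt{1+\sigma_\Sigma}$-Lipschitz functions of $w$. Their means are at most $1$ and $\sqrt{m_2}$ in absolute value. Integrating the tail bound gives Assumption~\ref{asm:data}, with $\kappa$ depending only on $\sigma,\sigma_\Sigma,m_2$. \qed

\section{Proof of Theorem~\ref{thm:cov}}\label{sec:cov}

Let $F_k$ be the distribution function of $y_0-x_0^\top\hb_k$ given $X,y$. Conditioning further on $x_0$ shows that $F_k$ is $\rho$-Lipschitz. Let $\eta=\max_k\sup_t|\hat F_k(t)-F_k(t)|$. By continuity of $F_k$, we have $|F_k(\hat\alpha_k(\tau))-\tau|\le\eta$ for all $k$ and $\tau$. It therefore suffices to show $\eta\asto0$.

Fix $h\in(0,1/2]$. Let $\psi_z(y,u)$ equal $1$ for $y-u\le z$, equal $0$ for $y-u\ge z+h$, and be linear in $y-u$ in between. These functions satisfy Assumption~\ref{asm:loss} with $L=2/h$, for every $z$. There are $O(n^2)$ pairs $(k,z)$ with $k\in[K]$ and $z\in h\mathbb Z\cap[-n-1,n+1]$. Apply \eqref{eq:moment} with $q=16$, a union bound, and the Borel--Cantelli lemma. Almost surely, for all large $n$, the LOOCV error for $\psi_z$ is at most $h$ at all these pairs. Hence
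\[
\hat F_k(z)\le F_k(z+h)+h\qquad\text{and}\qquad\hat F_k(z+h)\ge F_k(z)-h.
\]
For $|t|\le n$, use the first bound with $z\in[t,t+h)$ and the second with $z\in(t-2h,t-h]$. This gives $|\hat F_k(t)-F_k(t)|\le(2\rho+1)h$. For $|t|>n$, monotonicity gives the same bound plus $F_k(-n)+1-F_k(n)$, which is at most $R(\hb_k)/n^2$ by Markov's inequality.

Finally, $R(\hb_k)=\Om(1)$ by Lemma~\ref{lem:stab} and \eqref{eq:fresh}. A union bound with second moments gives $\max_kR(\hb_k)/n^2\asto0$. Thus $\limsup_n\eta\le(2\rho+1)h$ almost surely, and we let $h\downarrow0$ along a sequence. \qed

\section{Proof of Theorem~\ref{thm:gcv}}\label{sec:gcv}

As in \citet{pwt}, we compute the two limits and compare their Taylor series at $T=0$. We use the Marchenko--Pastur theorem \citep[Chapter 3]{bs}: the spectral distribution of $\hS$ converges weakly, almost surely, to a compactly supported law $F$ whose first three moments are $1$, $1+\zeta$, and $1+3\zeta+\zeta^2$. The spectral distribution of $G=XX^\top/n$ then converges to a probability measure with Laplace transform
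\[
w(T)=1-\zeta+\zeta\int e^{-Ts}\,dF(s)>0.
\]

\paragraph{Step 1: Limits of the risk and of GCV.}
Let $\varphi(s)=(1-\delta s)^k$ and $\gamma(s)=\delta\sum_{j<k}(1-\delta s)^j$, so that $s\gamma(s)=1-\varphi(s)$. Uniformly on compact sets, $\varphi(s)\to e^{-Ts}$ and $\gamma(s)\to\int_0^Te^{-ts}\,dt$. Unrolling \eqref{eq:gd} gives $\hb_k=\gamma(\hS)X^\top y/n$ and $I-H_k=\varphi(G)$. Hence
\[
\hb_k-\beta_*=-\varphi(\hS)\beta_*+\gamma(\hS)\frac{X^\top\varepsilon}{n},
\qquad
\frac{y-X\hb_k}{\sqrt n}=\frac{X\varphi(\hS)\beta_*}{\sqrt n}+\frac{\varphi(G)\varepsilon}{\sqrt n}.
\]
Each vector has the form $M_1\beta_*+M_2\varepsilon/\sqrt n$, where $M_1,M_2$ are functions of $X$. Their operator norms are $O_p(1)$, since $\Lambda=O_p(1)$ by Lemma~\ref{lem:mom}(b).

By rotation invariance, the joint law of the risk and GCV depends on $\beta_*$ only through its norm. We may therefore take $\beta_*=\|\beta_*\|g/\|g\|$, with $g\sim\mathcal N(0,I_p)$ independent of $(X,\varepsilon)$. Given $X$, the Gaussian forms $\|M_1g\|^2/p$, $\|M_2\varepsilon\|^2/n$, and $g^\top M_1^\top M_2\varepsilon/\sqrt{np}$ have variances $O_p(1/n)$, and the last has mean zero. Since $\|g\|^2/p\to1$ in probability, Chebyshev's inequality gives
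\[
\big\|M_1\beta_*+M_2\varepsilon/\sqrt n\big\|^2=r^2\tr[M_1^\top M_1]/p+\sigma^2\tr[M_2^\top M_2]/n+o_p(1).
\]
Now $R(\hb_k)=\sigma^2+\|\hb_k-\beta_*\|^2$ and $1-\tr[H_k]/n=\tr[\varphi(G)]/n$. Passing to the limit in the traces, the risk and GCV converge in probability to
\begin{align*}
\mathcal R(T)&=r^2\int e^{-2Ts}\,dF(s)+\sigma^2\Big(1+\zeta\int\frac{(1-e^{-Ts})^2}{s}\,dF(s)\Big),\\
\mathcal G(T)&=\frac{r^2\int se^{-2Ts}\,dF(s)+\sigma^2w(2T)}{w(T)^2}
=\frac{w(2T)}{w(T)^2}\Big(\sigma^2-\frac{r^2}{\zeta}(\log w)'(2T)\Big).
\end{align*}

\paragraph{Step 2: The limits differ.}
The moments of $F$ give $\log w(T)=-\zeta T+\zeta T^2/2-\zeta T^3/6+O(T^4)$. Therefore
\begin{align*}
\mathcal G(T)&=\big(1+\zeta T^2-\zeta T^3+O(T^4)\big)\big(\sigma^2+r^2(1-2T+2T^2+O(T^3))\big),\\
\mathcal R(T)&=r^2\big(1-2T+2(1+\zeta)T^2+O(T^3)\big)+\sigma^2\big(1+\zeta T^2-\zeta(1+\zeta)T^3+O(T^4)\big).
\end{align*}
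Subtracting,
\[
\mathcal G(T)-\mathcal R(T)=r^2\big(-\zeta T^2+O(T^3)\big)+\sigma^2\big(\zeta^2T^3+O(T^4)\big).
\]
If $r>0$, the coefficient of $T^2$ is nonzero. If $r=0$, the coefficient of $T^3$ is nonzero. Thus $\mathcal G-\mathcal R$ is real analytic on $\R$ and not identically zero, so it has at most countably many zeros. \qed

\medskip
The noise terms agree through second order, so the case $r=0$ does need the cubic term. The second-order noise mismatch reported in the February 2024 version of \citet{pwt} comes from a sign slip, which does not affect their conclusion.

\section{Additional details}\label{sec:variants}

Neither remark below is needed for Theorem~\ref{thm:loo}.

\paragraph{Normalizing by $n-1$.}
Leave-one-out fits with the factor $1/(n-1)$ are the fits \eqref{eq:gd} with step sizes $\delta_j'=\delta_jn/(n-1)$, whose sum is at most $2\Delta$. Let $\hb_k'$ be the full-data path with these step sizes. The bound \eqref{eq:moment} compares this version of LOOCV with $\Psi(\hb_k')$. The difference $u_j=\hb_j'-\hb_j$ satisfies the recursion in \eqref{eq:unroll} with step sizes $\delta_j'$, $A=\hS$, $u_0=0$, and $g_j=X^\top(y-X\hb_j)/n^2$. Since $\|g_j\|=\Om(1/n)$, we get $\Psi(\hb_k')-\Psi(\hb_k)=\Om(1/n)$ from \eqref{eq:fresh}. So \eqref{eq:moment} and its consequences hold for this convention too.

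\paragraph{Arbitrarily many steps.}
Put $V=(\Lambda\|y\|^2/n)^{1/2}$, $M=e^{\Delta\Lambda}(B_0+\Delta V)$, and $M'=\Lambda M+V$, all of which are $\Om(1)$. By \eqref{eq:unroll} and \eqref{eq:gd}, simultaneously for all $k$ and $S$,
\[
\|\hb_{k,-S}\|\le M\qquad\text{and}\qquad\|\hb_{k+1,-S}-\hb_{k,-S}\|\le\delta_kM'.
\]
Group the indices $k$ by the value of $\lfloor n^2\sum_{j<k}\delta_j\rfloor$. There are at most $n^2\Delta+1$ groups. Within a group each path moves by at most $M'/n^2$, so the LOOCV error changes by at most
\[
W=\frac1n\sum_{i=1}^nW_i+\E[W_0\mid X,y],
\qquad
W_i=L\big(1+2|y_i|+2M\|x_i\|\big)\|x_i\|\frac{M'}{n^2}.
\]
Lemma~\ref{lem:mom}(a), applied to each coordinate, gives $\|x_i\|=\Om(\sqrt n)$. Hence $W=\Om(1/n)$ and $W\asto0$. Step 3 of Section~\ref{sec:mainproof}, applied with $q=16$ to one index from each group, now gives \eqref{eq:as} for any $K$.

\end{document}
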